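\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Assumption}[theorem]{Assumption}
\newtheorem{Example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\col}{{\rm col}}
\newcommand{\row}{{\rm row}}

\title[A short proof of Tikhomirov's pseudospectrum bound]
{A short proof of Tikhomirov's pseudospectrum bound for inhomogeneous random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the entries of an $n\times n$ matrix $A$ be independent centered Gaussian
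variables with standard deviations at most $\sigma^*$.
For a complex number $z$ with $|z|\geq\sigma^*$, put $\theta:=\sqrt{n}\,\sigma^*/|z|$.
We show that
$$
s_{\min}(A-z\,\Id)\geq |z|\,\exp\big(-C\theta-C\theta^2\log(2+\theta)\log n\big)
$$
with probability at least $1-n^{-2}$, and that the same holds for subgaussian entries
with bounded densities. This gives a short proof of a theorem of K.~Tikhomirov
and replaces the factor $n^{o(1)}$ in his exponent by $O(\log^2 n)$.
The proof combines an entrywise inequality for the resolvent with a
deterministic pigeonhole argument.
\end{abstract}

\maketitle

\section{Introduction}

Given an $n\times n$ random matrix $A_n$, let $\mu_n$ be the probability measure
which puts mass $1/n$ at each of its eigenvalues.
If the entries of $\sqrt n\,A_n$ are independent copies of a centered variable of unit variance,
then $\mu_n$ approaches the uniform distribution on the unit disc.
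This is the {\it circular law} \cite{Girko,Bai,TV}; see the survey \cite{BC}.
The usual route to such results starts from the identity
$$
\int_{\C}\log|w-z|\,d\mu_n(w)=\frac1n\sum_{i=1}^n\log s_i(A_n-z\,\Id),
$$
where $s_i$ are the singular values, and it needs two inputs:
\begin{itemize}
\item[(I)] the limiting distribution of the singular values of $A_n-z\,\Id$;
\item[(II)] a lower bound on the smallest of them, $s_{\min}(A_n-z\,\Id)$.
\end{itemize}

This note concerns (II) for {\it inhomogeneous} matrices, whose entries are independent
but have different, possibly zero, variances.
Rudelson and Zeitouni \cite{RZ} and Cook \cite{Cook} treated variance profiles with expansion properties.
Cook \cite{Cook} also obtained a polynomial bound for fixed $z\neq0$ when all variances are $O(1/n)$,
and Jain, Jana, Luh and O'Rourke \cite{JJLO} dealt with block band matrices.
The following theorem covers profiles of any shape, including sparse ones.

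\begin{theorem}[{Tikhomirov \cite[Theorem~1.1]{T}}]\label{th:gauss}
Fix $R\geq1$ and $\varepsilon\in(0,1]$, and let $n\geq n_0(R,\varepsilon)$.
Suppose that the entries of a non-zero $n\times n$ random matrix $A$ are independent
centered real Gaussian variables, and put
$$
\sigma^*:=\max_{i,j}\sqrt{\Exp\,|A_{i,j}|^2},\qquad
\sigma:=\max_{i}\max\Big(\sqrt{\Exp\,\|\col_i(A)\|_2^2},\sqrt{\Exp\,\|\row_i(A)\|_2^2}\Big).
$$
Then for each $z\in\C$ with $|z|\geq\max(\sigma^*n^{\varepsilon},\sigma/R)$,
$$
\Prob\bigg\{s_{\min}(A-z\,\Id)\geq
|z|\,\exp\bigg(-n^{\varepsilon}\Big(\frac{\sqrt n\,\sigma^*}{\sigma}\Big)^2\bigg)\bigg\}\geq1-\frac1n.
$$
\end{theorem}

In other words, a given point $z$ is unlikely to lie in the pseudospectrum of $A$ at the displayed scale.
The theorem was used to prove circular laws for periodic band matrices in \cite{T},
and for doubly stochastic profiles by Han \cite{Han1}.
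Further bounds on $s_{\min}$ for band profiles appear in \cite{Han2,Han3},
and Han and Song \cite{HS} have since reached the circular law
through the second moment of the determinant.
For arbitrary profiles, the original proof of Theorem~\ref{th:gauss} is the only one we know of.

\medskip

Our purpose is to give a much shorter proof. It covers the subgaussian
model of \cite[Section~3]{T} as well, and it yields a sharper estimate (Theorem~\ref{th:main}):
whenever $|z|\geq\sigma^*$, with probability at least $1-n^{-2}$,
$$
s_{\min}(A-z\,\Id)\geq |z|\,\exp\big(-C\theta-C\theta^2\log(2+\theta)\log n\big),
\qquad \theta:=\frac{\sqrt n\,\sigma^*}{|z|}.
$$
No hypothesis on $\sigma$ is needed here. The factor $n^\varepsilon$ in the exponent
of Theorem~\ref{th:gauss} becomes $O(R^2\log^2n)$, and the bound is polynomial in $n$ when $\theta=O(1)$.
The block shift example in \cite[Section~3]{T} shows that a term of order $\theta^2$ is unavoidable.
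In Section~\ref{s:appl} we deduce Theorem~\ref{th:gauss} and its general
form \cite[Theorem~3.4]{T}. The latter contains an intermediate inequality which
fails for very large $|z|$ (Example~\ref{ex:large}); we prove that inequality
for $|z|$ up to a constant multiple of the point where it fails.

\bigskip

We close the introduction with an outline of the argument.
Let $|z|=1$, let $G:=(A-z\,\Id)^{-1}$, and write $|G|$ for the matrix with entries $|G_{i,j}|$.
Randomness is used only to establish two facts. First, the entrywise inequality
\begin{equation}\label{eq:intro}
|G|\,|G|\leq n^{O(1)}\,|G|
\end{equation}
holds because each entry of $G$ is a ratio of two affine functions of any one entry of $A$.
Second, all principal submatrices of $A$ of size less than $n/k$ have norm at most $1/2$,
where $k$ is roughly $\theta^2$.
The rest is deterministic. If a column of $G$ had an entry larger than $n^{Ck}$,
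then deleting fewer than $n/k$ of its coordinates would leave
a wide gap between the large coordinates and the small ones.
The second fact lets us carry out this deletion by taking one Schur complement,
and \eqref{eq:intro} then rules out the gap.

The proof in \cite{T} follows nested principal submatrices along a
directed graph built from the variance profile. It conditions successively along each path,
takes a union bound over the paths, and treats their endpoints by a
separate block decomposition. None of these steps is needed here.
The only random matrix result that our proof quotes is the textbook bound on the norm
of a subgaussian matrix.

Several ingredients have earlier sources. Inequality \eqref{eq:intro} comes from a bound on the
componentwise condition number of matrix inversion. Cheung and Cucker \cite{CC1,CC2} proved such bounds for
Gaussian matrices with any pattern of zeros, and the proof of Proposition~\ref{p:resolvent}
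is a variant of their argument via Cramer's rule.
The last step in the proof of Proposition~\ref{p:det} adapts the classical Bauer--Skeel
lower bound on the componentwise distance to singularity \cite{Bauer,Skeel}; see \cite{Rump}.
Blocks on which the shift dominates are exploited in both \cite{Cook} and \cite{T},
and Schur complements in \cite{Cook}.
What we believe to be new is the passage from \eqref{eq:intro} to a bound on $\|G\|$,
that is, Proposition~\ref{p:det}.

\section{Notation and preliminaries}

\subsection{Notation and definitions}

\begin{notation}[Submatrices and norms]
For a matrix $X$ and index sets $I,J$, the submatrix with rows in $I$ and columns in $J$ is $X_{I,J}$,
and $X_I:=X_{I,I}$. The restriction of a vector $x$ to $I$ is $x_I$.
The spectral norm is $\|\cdot\|$, the identity matrix of any size is $\Id$, and $[n]:=\{1,\dots,n\}$.
\end{notation}

\begin{notation}[Absolute values]
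If $X$ is a matrix or a vector, $|X|$ is obtained by taking the absolute value of each entry.
Inequalities between matrices or vectors are entrywise. Thus $|XY|\leq|X|\,|Y|$.
For a set $M$, the symbol $|M|$ is its cardinality.
\end{notation}

\begin{defi}[Schur complement]
Let $H$ be an $n\times n$ matrix, let $M\subsetneq[n]$ be such that $H_M$ is invertible,
and let $J:=[n]\setminus M$. Set
$$
H/M:=H_J-H_{J,M}\,(H_M)^{-1}H_{M,J}.
$$
The empty matrix counts as invertible, and $H/\emptyset:=H$.
If $H$ is invertible, the block inversion formula gives
\begin{equation}\label{eq:schur}
(H/M)\,(H^{-1})_J=\Id.
\end{equation}
\end{defi}

\begin{defi}[Subgaussian norm]
For a real or complex random variable $\xi$, put
$\|\xi\|_{\psi_2}:=\inf\{K>0:\ \Exp\exp(|\xi|^2/K^2)\leq2\}$.
\end{defi}

\subsection{Norms of principal submatrices}

\begin{theorem}[{\cite[Theorem~4.4.5]{V}}]\label{th:norm}
Let $X$ be a real $s\times s$ matrix with independent centered entries satisfying
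$\|X_{i,j}\|_{\psi_2}\leq\gamma$. Then, for a universal constant $C_0\geq1$,
$$
\Prob\big\{\|X\|>C_0\gamma\,(2\sqrt s+t)\big\}\leq2e^{-t^2},\qquad t>0.
$$
\end{theorem}

Put $h(s):=s\log(en/s)$. On $(0,n]$ this function is increasing and satisfies $h(s)\geq s$.

\begin{lemma}\label{l:norms}
Let $A$ be a real or complex $n\times n$ matrix with independent centered entries satisfying
$\|A_{i,j}\|_{\psi_2}\leq\gamma$. With probability at least $1-n^{-3}$,
$$
\|A_M\|\leq 9C_0\gamma\sqrt{h(|M|)}\quad\mbox{for all non-empty }M\subset[n].
$$
\end{lemma}
\begin{proof}
For $|M|=s$, apply Theorem~\ref{th:norm} with $t=\sqrt{5h(s)}$ to the real and imaginary parts of $A_M$.
The inequality for $M$ then fails with probability at most $4e^{-5h(s)}$.
Since $\binom ns\leq e^{h(s)}$, the total probability of failure is at most
$4\sum_{s=1}^ne^{-4h(s)}\leq4n(en)^{-4}\leq n^{-3}$.
\end{proof}

\subsection{Anti-concentration of affine functions}

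\begin{lemma}\label{l:affine}
Let $\xi$ be a real random variable with density at most $\rho_0$, and let
$f(t)=\alpha t+\beta$ with $\alpha,\beta\in\C$. Then
$\Prob\{|f'(\xi)|>\tau|f(\xi)|\}\leq2\rho_0/\tau$ for every $\tau>0$.
\end{lemma}
\begin{proof}
The event is empty if $\alpha=0$. Otherwise it forces $|\xi+\Re(\beta/\alpha)|<1/\tau$.
\end{proof}

\subsection{A deterministic bound on the inverse}

\begin{prop}\label{p:det}
Let $k\geq1$ be an integer and let $L,P\geq1$. Let $H$ be a complex $n\times n$ matrix
with inverse $G$, and suppose that
\begin{itemize}
\item[(a)] $|G|\,|G|\leq P\,|G|$;
\item[(b)] for every $M\subset[n]$ with $|M|<n/k$, the matrix $H_M$ is invertible and $\|H/M\|\leq L$.
\end{itemize}
Then every entry of $G$ has absolute value at most $(3nLP)^{k+1}$.
\end{prop}
\begin{proof}
Put $Q:=3nLP$, and suppose that a column $x=\col_b(G)$ satisfies $\|x\|_\infty>Q^{k+1}$. By (a),
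\begin{equation}\label{eq:Gx}
|G|\,|x|\leq P\,|x|.
\end{equation}
As $G_{b,b}=x_b$, the $b$-th coordinate of \eqref{eq:Gx} gives $|x_b|^2\leq P|x_b|$, so $|x_b|\leq Q$.

\smallskip

{\it Finding a gap.}
The $k$ sets $\{i:\ Q^\ell<|x_i|\leq Q^{\ell+1}\}$, $1\leq\ell\leq k$, are disjoint and do not contain $b$.
Hence one of them, call it $M$, has fewer than $n/k$ elements. For the corresponding $\ell$, let
$$
T:=\{i:\ |x_i|>Q^{\ell+1}\},\qquad B:=\{i:\ |x_i|\leq Q^{\ell}\},\qquad S:=H/M.
$$
Then $T\neq\emptyset$, $b\in B$, and $S$ is indexed by $T\cup B$.
By (b), every coordinate of $|S_{T,B}|\,|x_B|$ is at most $nLQ^\ell=Q^{\ell+1}/(3P)$. Therefore
\begin{equation}\label{eq:gap}
|S_{T,B}|\,|x_B|\leq\frac1{3P}\,|x_T|.
\end{equation}

\smallskip

{\it Ruling out the gap.}
By \eqref{eq:schur} we have $S\,G_{T\cup B}=\Id$.
The $T\times\{b\}$ and $T\times T$ blocks of this identity read
\begin{equation}\label{eq:blocks}
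S_T\,x_T+S_{T,B}\,x_B=0,\qquad S_T\,G_T+S_{T,B}\,G_{B,T}=\Id.
\end{equation}
No coordinate of $x_T$ vanishes, so there is a diagonal matrix $D$ with $Dx_T=S_Tx_T$.
The first identity in \eqref{eq:blocks}, together with \eqref{eq:gap}, gives
\begin{equation}\label{eq:D}
|D|\,|x_T|=|S_{T,B}\,x_B|\leq\frac1{3P}\,|x_T|.
\end{equation}
The square matrix $S_T-D$ annihilates $x_T$, so $yS_T=yD$ for some non-zero row vector $y$.
Multiplying the second identity in \eqref{eq:blocks} by $y$, we get
$$
y=y\,\big(D\,G_T+S_{T,B}\,G_{B,T}\big).
$$
Take absolute values and multiply on the right by $|x_T|$.
By \eqref{eq:Gx}, $|G_T|\,|x_T|\leq P|x_T|$ and $|G_{B,T}|\,|x_T|\leq P|x_B|$.
Using \eqref{eq:gap} and \eqref{eq:D}, we arrive at
$$
|y|\,|x_T|\leq P\,|y|\,\big(|D|\,|x_T|+|S_{T,B}|\,|x_B|\big)\leq\frac23\,|y|\,|x_T|.
$$
This is impossible, since the number $|y|\,|x_T|$ is positive.
\end{proof}

\section{The smallest singular value}

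From now on $A_{i,j}=V_{i,j}W_{i,j}$, where $V$ is a non-zero deterministic $n\times n$ matrix with
non-negative entries and $W$ is random. We set
$$
\sigma^*:=\max_{i,j}V_{i,j},\qquad
\sigma:=\max_i\max\big(\|\col_i(V)\|_2,\|\row_i(V)\|_2\big).
$$
The hypotheses on $W$, with parameters $K\geq1$ and $\rho_0>0$, are those of \cite[Section~3]{T}.

\begin{Assumption}[Moments]\label{a:moments}
The variables $W_{i,j}$ are independent, with $\Exp\,W_{i,j}=0$, $\Exp\,|W_{i,j}|^2=1$
and $\|W_{i,j}\|_{\psi_2}\leq K$.
\end{Assumption}

\begin{Assumption}[Density]\label{a:density}
In the real case, each $W_{i,j}$ has a density bounded by $\rho_0$.
In the complex case, $\Re W_{i,j}$ and $\Im W_{i,j}$ are independent, and each has a density bounded by $\rho_0$.
\end{Assumption}

\begin{theorem}\label{th:main}
Let $n\geq3$, and let $W$ satisfy Assumptions~\ref{a:moments} and~\ref{a:density}.
Let $z\in\C$ satisfy $|z|\geq\sigma^*$, and put $\theta:=\sqrt n\,\sigma^*/|z|$.
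Then, with probability at least $1-n^{-2}$,
$$
s_{\min}(A-z\,\Id)\geq|z|\,\exp\big(-C\theta-C\theta^2\log(2+\theta)\log n\big),
$$
where $C\geq1$ depends only on $K$ and $\rho_0$.
\end{theorem}

\subsection{An entrywise inequality for the resolvent}

\begin{prop}\label{p:resolvent}
Let $W$ satisfy Assumptions~\ref{a:moments} and~\ref{a:density}, and let $|z|=1$.
With probability at least $1-2n^{-3}$, the matrix $H:=A-z\,\Id$ is invertible and $G:=H^{-1}$ satisfies
$$
|G|\,|G|\leq(1+8\rho_0n^{12})\,|G|.
$$
\end{prop}
\begin{proof}
The determinant of $H$ is a polynomial in the entries of $W$ (in their real and imaginary parts, in the complex case)
which does not vanish at $W=0$. These variables have a joint density, so $H$ is almost surely invertible.

Fix $a,b,i,j\in[n]$. Condition on all the variables except $\xi:=\Re W_{i,j}$, and view $H$ as a function of $\xi$.
By Cramer's rule $G_{a,b}=f(\xi)/g(\xi)$, where the cofactor $f$ and the determinant $g$ are affine functions.
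On the other hand, differentiating the inverse gives
$$
\frac{d}{d\xi}\,G_{a,b}=-G_{a,i}\,V_{i,j}\,G_{j,b}.
$$
Let $\tau:=4\rho_0n^7$. By Lemma~\ref{l:affine}, outside an event of probability at most $n^{-7}$
we have $|f'|\leq\tau|f|$ and $|g'|\leq\tau|g|$ at the point $\xi$, and then
\begin{equation}\label{eq:logder}
|G_{a,i}|\,V_{i,j}\,|G_{j,b}|=\Big|\frac{f'}{g}-\frac{fg'}{g^2}\Big|\leq2\tau\,|G_{a,b}|.
\end{equation}
Thus \eqref{eq:logder} holds for all $a,b,i,j$ with probability at least $1-n^{-3}$.
By Markov's inequality, $\sum_{i,j}|W_{i,j}|\leq n^5$ with probability at least $1-n^{-3}$.
When both events occur, we multiply \eqref{eq:logder} by $|W_{i,j}|$ and sum over $i,j$ to get
$$
|G|\,|A|\,|G|\leq2\tau n^5\,|G|=8\rho_0n^{12}\,|G|.
$$
Finally, $zG=AG-\Id$ implies $|G|\leq\Id+|A|\,|G|$. It remains to multiply this inequality on the left by $|G|$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

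Dividing $V$ and $z$ by $|z|$, we may assume that $|z|=1$, so that $\theta=\sqrt n\,\sigma^*\leq\sqrt n$.
Put $H:=A-z\,\Id$ and $C_1:=9C_0K$. With probability at least $1-3n^{-3}\geq1-n^{-2}$, the conclusions of
Lemma~\ref{l:norms} (with $\gamma=K\sigma^*$) and Proposition~\ref{p:resolvent} both hold.
Fix such a realization. Taking $M=[n]$ in the lemma gives $\|A\|\leq C_1\theta$.

If $C_1\theta\leq1/2$, then $s_{\min}(H)\geq1-C_1\theta\geq e^{-2C_1\theta}$, and we are done.

Otherwise, let $u:=4C_1^2\theta^2>1$ and $k:=\lceil4u\log(eu)\rceil$.
Then $k\leq5u\log(eu)\leq5u^2$, and hence $u\log(ek)\leq4u\log(eu)\leq k$.
For $0<|M|<n/k$ it follows that
$$
\|A_M\|^2\leq C_1^2(\sigma^*)^2\,h(n/k)=\frac{u\log(ek)}{4k}\leq\frac14,
$$
so $H_M$ is invertible and $\|(H_M)^{-1}\|\leq2$.
Since $\|H\|\leq1+C_1\theta\leq2C_1\sqrt n$, every $M$ with $|M|<n/k$ satisfies
$$
\|H/M\|\leq\|H\|+2\|H\|^2\leq10C_1^2n.
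$$
Proposition~\ref{p:det}, with $L:=10C_1^2n$ and $P:=1+8\rho_0n^{12}$, now yields
$$
\frac1{s_{\min}(H)}=\|H^{-1}\|\leq n\,(3nLP)^{k+1}\leq n^{C_2k},
$$
where $C_2$ depends only on $K$ and $\rho_0$.
As $k\leq5u\log(eu)\leq C_3\,\theta^2\log(2+\theta)$ with $C_3$ depending only on $K$, the theorem follows.
\qed

\section{Deduction of Tikhomirov's estimates}\label{s:appl}

\begin{cor}\label{c:tikh}
Fix $K,R\geq1$, $\rho_0>0$ and $\kappa\in(0,1]$, and let $n\geq n_0(K,R,\rho_0,\kappa)$.
Let $W$ satisfy Assumptions~\ref{a:moments} and~\ref{a:density}, and let $|z|\geq\max(\sigma^*,\sigma/R)$.
Then, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:outer}
s_{\min}(A-z\,\Id)\geq|z|\,\exp\bigg(-n^{\kappa}\Big(\frac{\sqrt n\,\sigma^*}{\sigma}\Big)^2\bigg).
\end{equation}
If moreover $|z|\leq n^{1/2+3\kappa}\sigma^*/(2C)$, with $C$ from Theorem~\ref{th:main}, then on the same event
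\begin{equation}\label{eq:middle}
s_{\min}(A-z\,\Id)\geq|z|\,\exp\bigg(-\frac{n^{1+3\kappa}(\sigma^*)^2}{|z|^2}\bigg).
\end{equation}
\end{cor}
\begin{proof}
We have $\theta\leq\sqrt n$, so $\log(2+\theta)\leq\log n$ for $n\geq4$.
It therefore suffices to bound $E:=C\theta+C\theta^2\log^2n$.
The number $\lambda:=\sqrt n\,\sigma^*/\sigma$ is at least $1$, and $\theta\leq R\lambda$.
Hence $E\leq2CR^2\lambda^2\log^2n\leq n^\kappa\lambda^2$ for large $n$, which gives \eqref{eq:outer}.
The additional hypothesis says that $C\leq n^{3\kappa}\theta/2$. Under it,
$E\leq(n^{3\kappa}/2+C\log^2n)\,\theta^2\leq n^{3\kappa}\theta^2$ for large $n$, which gives \eqref{eq:middle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
Apply \eqref{eq:outer} with $\kappa:=\varepsilon$, with $V_{i,j}:=\sqrt{\Exp\,|A_{i,j}|^2}$,
and with $W$ a standard real Gaussian matrix.
\end{proof}

\begin{Remark}
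For $|z|\geq\max(\sigma^*n^{2\kappa},\sigma/R)$, \cite[Theorem~3.4]{T} states a chain of two lower bounds,
with probability $1-2n^{-2}$. The final bound is \eqref{eq:outer} with the larger factor
$R^2n^{3\kappa}$ in place of $n^\kappa$, so Corollary~\ref{c:tikh} gives it for all such $z$.
The intermediate bound is \eqref{eq:middle}, stated there with no upper limit on $|z|$.
The next example shows that our limit is necessary, up to its constant factor.
\end{Remark}

\begin{Example}\label{ex:large}
Let $A$ be a standard real Gaussian matrix and let $z>2n^{1/2+3\kappa}$, so that
$\theta=\sqrt n/z<n^{-3\kappa}/2$.
It is classical that, in probability, $\|A\|/\sqrt n\to2$ and
$\lambda_{\max}\big((A+A^\top)/2\big)/\sqrt n\to\sqrt2$.
So with probability $1-o(1)$ there is a real unit vector $v$ with $v^\top Av\geq\sqrt n$ and $\|Av\|_2\leq3\sqrt n$.
For large $n$ we have $\theta\leq1/9$, and hence
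$$
z^{-2}\,\|(A-z\,\Id)v\|_2^2\leq1-2\theta+9\theta^2\leq e^{-\theta}.
$$
Thus $s_{\min}(A-z\,\Id)\leq z\,e^{-\theta/2}<z\exp(-n^{3\kappa}\theta^2)$, and \eqref{eq:middle} fails.
\end{Example}

The applications to the circular law in \cite[Section~4]{T} rely on Theorem~\ref{th:gauss}
rather than on \eqref{eq:middle}, so this example does not affect them.

\end{document}
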